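\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\inline#1:{\par\vskip 7pt\noindent{\bf #1:}\hskip 10pt}
\def\QED{\hfill\rule{4pt}{8pt}\par\medskip}
\def\eps{\epsilon}
\def\cP{{\cal P}}
\def\tO{\tilde{O}}
\def\Prob{\mathbb{P}}
\def\Expect{\mathbb{E}}
\def\lev{\mathrm{level}}
\def\head{\mathrm{head}}
\def\cost{\mathrm{cost}}

\begin{document}

\title{Near-Optimal Distance-Approximating Minors\\ for Directed Acyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krauthgamer, Nguyen and Zondiner \cite{KNZ14} asked how small a minor of a weighted graph can be if it has to retain the distances between $k$ terminals. Counting the branching events of shortest paths gives a minor of size $O(k^4)$, both in undirected graphs and in directed acyclic graphs (DAGs). In undirected graphs much smaller minors are known once the distances may be distorted. In DAGs, to our knowledge, nothing better than $O(k^4)$ was known for any bounded distortion, and the best lower bound was $\Omega(k^2)$.

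In this paper we show that for DAGs with polynomially bounded weights the answer is $k^3$, up to polylogarithmic factors. Every DAG has a minor with distortion $1+\eps$ and size $O(\eps^{-1} k^3 \log^3 (k/\eps) \log (2\Phi))$, where $\Phi$ is the aspect ratio of the terminal distances. On the other hand, for every $\alpha \ge 1$ there are DAGs with $\Phi = O(\alpha k^3)$ in which every minor with distortion $\alpha$ has $\Omega(k^3/\log^4 k)$ vertices, however its arcs are reweighted.

Our minor comes from a subgraph with few branching vertices. For such subgraphs we also determine the dependence on $\Phi$: the answer is $k^3 \cdot \min\{k,\log \Phi\}$, again up to polylogarithmic factors.

The main tool is a directed counterpart of the landmark hierarchy by which Elkin and Pettie \cite{EP16} confined branching events in path-reporting distance oracles.
\end{abstract}

\section{Introduction}

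\subsection{Distance-Approximating Minors for Directed Graphs}

Let $G$ be a weighted graph with a set $T$ of $k$ {\em terminals}. A {\em distance-approximating minor} of $G$ with {\em distortion} $\alpha$ (henceforth, an $\alpha$-DAM) is a minor $M$ of $G$ that retains the terminals, together with new weights, such that $d_G(u,v) \le d_M(u,v) \le \alpha \cdot d_G(u,v)$ for all $u,v \in T$. One wants the size of $M$ to be independent of the size of $G$. The point of asking for a minor, rather than for a complete graph on $T$, is that $M$ belongs to every minor-closed family that contains $G$.

For undirected graphs the problem has a long history. Gupta \cite{G01} initiated the study of the case where only terminals may be kept, and in this case Filtser \cite{F19} obtained distortion $O(\log k)$ for general graphs. Krauthgamer et al.\ \cite{KNZ14} showed that distortion 1 is attainable with size $O(k^4)$. Cheung, Goranci and Henzinger \cite{CGH16} raised the question of the tradeoff between distortion and size, and obtained distortion $2t-1$ with size $O(k^{2+2/t})$.

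Much less is known about directed graphs. Goranci, Henzinger and Peng \cite{GHP20} studied minors that preserve only {\em reachability} between terminals. They proved an upper bound of $O(k^3)$, and a lower bound of $\Omega(k^2)$ on acyclic grids. The lower bound applies to DAMs, since a DAM preserves reachability. The upper bound does not. For distances in DAGs one has the bound $O(k^4)$, because any two of the $k^2$ shortest paths branch at most twice \cite{CE06}. The argument of \cite{CGH16} cannot improve it. That argument first discards most terminal pairs by means of a spanner, and a DAG in which every terminal is a source or a sink has no redundant pairs. So the range between $k^2$ and $k^4$ remained open for every distortion.

We close this gap for DAGs with polynomially bounded weights. Let $\Phi$ be the ratio between the largest and the smallest finite distance between distinct terminals. We show (Corollary \ref{cor:dam}) that every DAG has a $(1+\eps)$-DAM of size
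$$O\left(\eps^{-1} \cdot k^3 \cdot \log^3 (k/\eps) \cdot \log (2\Phi)\right).$$
For constant $\eps$ and $\Phi = k^{O(1)}$ this is $O(k^3 \log^4 k)$. Thus approximate distances cost only a polylogarithmic factor more than the bound of \cite{GHP20} for reachability.

We stress that the result is about acyclic graphs. It extends to digraphs with no short directed cycles (Corollary \ref{cor:girth}), but we do not settle the problem for arbitrary digraphs.

\subsection{Lower Bounds}

We also show (Theorem \ref{thm:lb}) that for every $\alpha \ge 1$ there is a DAG with $\Phi = O(\alpha k^3)$, all of whose $\alpha$-DAMs have $\Omega(k^3/\log^4 k)$ vertices. Hence, for polynomial aspect ratio, the worst-case size is $\tilde\Theta(k^3)$ for {\em every} distortion between $1+\eps$ and $k^{O(1)}$. This is unlike the undirected case, where the size drops to $k$ at logarithmic distortion.

It is easy to force $k^3$ crossings in a {\em subgraph}. The difficulty with minors is that after reweighting, a pair of terminals may be served by a path that is very long in $G$. For instance, one source may serve all its targets by a single tree. We exclude this by combining planarity with a randomly ordered random set of close pairs.

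Our upper bound uses a subgraph, and contracts only arcs at vertices of degree two. For subgraphs the factor $\log \Phi$ is necessary: any distortion $\alpha$ may require $\Omega(k^3 \cdot \min\{k, \log \Phi/\log(\alpha k)\})$ branching vertices (Theorem \ref{thm:aspect}). In particular, with unrestricted weights no bounded distortion improves on $k^4$. We do not know whether general contractions can remove the factor $\log\Phi$.

\subsection{Confining Branching Events}

Our starting point is the path-reporting distance oracle of Elkin and Pettie \cite{EP16}. They pay for a system of paths by its branching events, and not by its length. To keep these events few, they use a hierarchy of random landmarks, following Pettie \cite{P09}. A path between landmarks of level $i$ is stored only if it stays well inside a ball that has no landmark of level $i+1$, and so it meets few other stored paths. A query climbs the hierarchy and pays some stretch on every level.

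This confinement relies on symmetry: two paths that cross have nearby endpoints. In a DAG this is false, and we make two changes. First, our landmarks are not vertices. They are {\em intervals of paths that are already stored}, chosen so that a given source can use an interval at a small additive loss. Second, a new path is confined along a single shortest path instead of a ball: it is traced backwards until it hits a landmark of a higher level. As a result each source pays a polylogarithmic amount per stored path and distance scale, while each pair adds only logarithmically many stored paths.

In general, for $p$ pairs with $\sigma$ distinct sources we get a subgraph with stretch $1+\eps$ and only $n + \tO(\sigma p \log (2\Phi)/\eps)$ arcs, where $n$ is the number of vertices (Theorem \ref{thm:main}). The coefficient 1 in front of $n$ is what yields a small minor. A bound of $O(n)$ or $\tO(n)$ arcs would not.

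\subsection{Related Work}

Branching events were introduced by Coppersmith and Elkin \cite{CE06}. For reachability, charging to pairs that consist of a source and a path appears in the work of Abboud and Bodwin \cite{AB18}; see also \cite{GHP20}. Our partition of a directed path into intervals is a form of Thorup's $\eps$-covers \cite{T04}. Sampling paths in addition to vertices was used for directed shortcuts and hopsets by Kogan and Parter \cite{KP22a} and by Bernstein and Wein \cite{BW23}. The number of arcs in directed approximate preservers is studied in \cite{KP22b,HJS26}.

Grids underlie the lower bounds of \cite{KNZ14,GHP20}. Rapidly growing weights were used by Bodwin, Hoppenworth and Trabelsi \cite{BHT23} to force unique approximate shortest paths. For undirected planar and minor-free graphs, Chang and Conroy \cite{CC25} constructed $(1+\eps)$-DAMs of near-linear size.

\subsection{Structure of the Paper}

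Section \ref{sec:prel} contains definitions. In Section \ref{sec:upper} we construct the subgraph and analyze its stretch and its branching. In Section \ref{sec:minor} we derive the minor and discuss directed cycles. The lower bounds are in Section \ref{sec:lb}. Two routine lemmas are proved in Appendix \ref{sec:missing}.

\section{Preliminaries}
\label{sec:prel}

We write $[m] = \{1,\ldots,m\}$, and logarithms are to base 2. The input $G = (V,E,\omega)$ is a digraph with positive weights, and $d(u,v) = d_G(u,v)$ is infinite if $u$ does not reach $v$. Throughout, $0 < \eps \le 1$.

A {\em minor} $M$ of $G$ is given by pairwise disjoint {\em branch sets} $X_z \subseteq V$, one for each vertex $z$ of $M$, each connected in the undirected sense. Every arc $(z,z')$ of $M$ is associated with an arc of $G$ that goes from $X_z$ to $X_{z'}$. Every terminal is a vertex of $M$ and belongs to its own branch set. The arcs of $M$ may have arbitrary non-negative weights. The {\em size} of $M$ is its number of vertices plus its number of arcs.

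We break ties between shortest paths by an infinitesimal positive perturbation of the weights. This selects a {\em canonical} simple shortest path $\pi(u,v)$ whenever $u$ reaches $v$, and every subpath of a canonical path is canonical. So if two canonical paths visit $x$ and $y$ in the same order, they coincide between $x$ and $y$. In a DAG all paths respect one topological order, which gives the following fact.

\begin{lemma}
\label{lm:once}
In a DAG, the common vertices of two canonical paths, if there are any, form a subpath of both.
\end{lemma}

We measure the branching of a subgraph $H$ by
$$\mu(H) = \sum_{v} \max\{\mathrm{indeg}_H(v) - 1, 0\}.$$
Note that $|E(H)| \le |V(H)| + \mu(H)$. By Lemma \ref{lm:once}, a union of $p$ canonical paths in a DAG has $\mu \le \binom{p}{2}$. The next lemma, which is the reduction of \cite{KNZ14}, then gives the bound $O(k^4)$.

\begin{lemma}
\label{lm:suppress}
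If a subgraph $H$ of $G$ contains the $k$ terminals, then $G$ has a minor of size $O(k + \mu(H))$ whose terminal distances equal those of $H$.
\end{lemma}

\section{A Subgraph with Few Branching Events}
\label{sec:upper}

In this section $G$ is a DAG, and $\cP$ is a set of $p$ ordered pairs of distinct vertices at finite distance. The {\em type} of a pair $(s,x) \in \cP$ is $(s,r)$, where $r$ is the integer power of 2 with $r/2 < d(s,x) \le r$. Let $R$ be the number of distinct types. Let $h$ be the smallest positive integer such that
$$2^h \ge 10 p (h+2)^2/\eps.$$
Observe that $h = O(\log (2p/\eps))$.

\subsection{The Construction}
\label{sec:constr}

The construction has one {\em phase} for each type $(s,r)$, and the phases are executed in non-decreasing order of $r$. The subgraph $H$ starts with no arcs and grows by canonical paths, which we call {\em tracks}. We maintain the following invariant.
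\begin{quote}
$(*)$ The phase $(s,r)$ adds at most $h+2$ tracks for each pair of type $(s,r)$, and each of them has length at most $2r$.
\end{quote}
Fix a phase $(s,r)$, and set
$$\rho = \frac{\eps r}{2(h+1)}.$$
The tracks of earlier phases are called {\em old}. By $(*)$ there are at most $p(h+2)$ old tracks, each of length at most $2r$.

\inline Intervals:
Let $Q$ be an old track with first vertex $q$. For $v$ on $Q$ define $g_Q(v) = d(s,v) - d(q,v)$. By the triangle inequality $g_Q$ is non-increasing along $Q$, and it is at least $-2r$. Hence the vertices with $g_Q(v) \le 2r$ form a suffix of $Q$, possibly empty. We split this suffix into maximal subpaths on which $\lfloor g_Q(v)/\rho \rfloor$ is constant, and call them {\em intervals}. Intervals of different tracks are regarded as distinct, even when they overlap. The first vertex of an interval $I$ is denoted $\head(I)$.

We need three properties of intervals. First, if $v$ lies on an old track and $d(s,v) \le 2r$, then $v$ lies on an interval. Second, for every vertex $v$ of an interval $I$ of $Q$ we have $g_Q(\head(I)) \le g_Q(v) + \rho$, that is,
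\begin{equation}
\label{eq:head}
d(s,\head(I)) + d(\head(I),v) \le d(s,v) + \rho.
\end{equation}
Third, a track has at most $4r/\rho + 2 \le 10(h+1)/\eps$ intervals. So the total number $N$ of intervals satisfies
\begin{equation}
\label{eq:N}
N \le 10 p (h+2)^2/\eps \le 2^h.
\end{equation}

\inline Landmarks:
Every interval $I$ independently receives a random level in $\{0,1,\ldots,h\}$, with $\Prob(\lev(I) \ge j) = 2^{-j}$ for $0 \le j \le h$. An interval of level at least $j$ is a {\em $j$-landmark}. In particular, there are no $(h+1)$-landmarks.

For a vertex $y$ reachable from $s$ and for $0 \le j \le h+1$, the {\em connector} $C(y,j)$ is the suffix of $\pi(s,y)$ that starts at the last vertex of $\pi(s,y)$ lying on a $j$-landmark. If there is no such vertex, it is the entire path $\pi(s,y)$. A connector may consist of the single vertex $y$.

\inline Serving a pair:
For each pair $(s,x)$ of type $(s,r)$ we start with $y_0 = x$ and $j_0 = 0$. Given $y_i$ and $j_i$, we add the connector $C(y_i,j_i)$ to $H$ as a track. Let $z_i$ be its first vertex. If $z_i = s$, we stop. Otherwise $z_i$ lies on some $j_i$-landmark $I_i$, and we continue with
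$$y_{i+1} = \head(I_i), \qquad j_{i+1} = \lev(I_i) + 1.$$
The indices $j_i$ strictly increase, and the process stops at the latest when $j_i = h+1$. Hence it stops at an index $\ell \le h+1$, having added at most $h+2$ tracks.

\subsection{The Stretch Analysis}

Consider the pair $(s,x)$ above and an index $i < \ell$. The vertex $z_i$ lies on $\pi(s,y_i)$, so (\ref{eq:head}) with $v = z_i$ gives
\begin{equation}
\label{eq:step}
d(s,y_{i+1}) + d(y_{i+1},z_i) + d(z_i,y_i) \le d(s,y_i) + \rho.
\end{equation}
In particular, $d(s,y_i) \le r + (h+1)\rho \le 2r$ for every $i \le \ell$. So all the new tracks have length at most $2r$, and $(*)$ is maintained.

The subgraph $H$ contains a shortest path from $y_{i+1}$ to $z_i$, namely a prefix of $I_i$. It also contains a shortest path from $z_i$ to $y_i$, namely the connector. Together with (\ref{eq:step}) this yields
$$d_H(s,y_i) - d(s,y_i) \le d_H(s,y_{i+1}) - d(s,y_{i+1}) + \rho.$$
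The last connector starts at $s$, so $d_H(s,y_\ell) = d(s,y_\ell)$. Summing over $i < \ell$ we obtain
$$d_H(s,x) \le d(s,x) + (h+1)\rho = d(s,x) + \eps r/2 \le (1+\eps) \cdot d(s,x).$$
This holds for every outcome of the sampling.

\subsection{The Number of Branching Events}
\label{sec:branch}

We now bound the increase of $\mu(H)$ in the phase $(s,r)$. For a connector $C$, let $\cost(C)$ be the number of intervals that contain a vertex of $C$ other than its first vertex. For an interval $I$, write $C_I = C(\head(I),\lev(I)+1)$.

\begin{lemma}
\label{lm:charge}
The phase increases $\mu(H)$ by at most $\sum_I \cost(C_I)$, where the sum is over all $N$ intervals.
\end{lemma}

\inline Proof:
All connectors are subpaths of canonical paths from $s$. So the only arc into a vertex $v$ that the phase can add is the last arc of $\pi(s,v)$. It follows that $\mu(H)$ increases by at most the number of vertices $v$ that lie on old tracks and receive a new incoming arc.

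Let $v$ be such a vertex, and let $C$ be an added connector that contains the new arc. Then $v$ is not the first vertex of $C$. Since $d(s,v) \le 2r$, the vertex $v$ lies on some interval $I'$. Both $C$ and $I'$ are canonical paths. By Lemma \ref{lm:once}, $v$ is the first vertex of $C$ on $I'$, for otherwise the arc of $C$ into $v$ would be an arc of $I'$, and would not be new. Thus $C$ accounts for at most $\cost(C)$ such vertices.

Every interval is a 0-landmark, so connectors of the form $C(x,0)$ have cost 0. Every other added connector equals $C_I$ for some interval $I$.
\QED

The next lemma expresses the confinement. A connector of a high level may meet many intervals, but such connectors are proportionally rare.

\begin{lemma}
\label{lm:confine}
For every interval $I$ we have $\Expect(\cost(C_I)) \le 2(h+1)$.
\end{lemma}

\inline Proof:
We show that $\Expect(\cost(C_I) \mid \lev(I) = j) \le 2^{j+1}$ for every $j$. Since $\Prob(\lev(I) = j) \le 2^{-j}$, the lemma follows by summing over $j$. For $j = h$ the claim is immediate from (\ref{eq:N}).

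Let $j < h$. List the intervals other than $I$ that meet $\pi(s,\head(I))$, ordered by their last vertex on this path, from the end of the path backwards. Ties are broken in a fixed way, so the list does not depend on the levels. A $(j+1)$-landmark contains no vertex of the path after the first vertex of $C_I$. Hence every listed interval that is counted in $\cost(C_I)$ precedes all the $(j+1)$-landmarks in the list. Each listed interval is a $(j+1)$-landmark independently with probability $2^{-(j+1)}$. So the expected number of listed intervals that are counted is at most $2^{j+1} - 1$. The interval $I$ itself adds at most 1.
\QED

By Markov's inequality, $\sum_I \cost(C_I) \le 4(h+1)N$ with probability at least $1/2$. In each phase we resample the levels until this holds. Then by (\ref{eq:N}) and Lemma \ref{lm:charge}, each of the $R$ phases increases $\mu(H)$ by $O(p h^3/\eps)$. We have proved the following theorem.

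\begin{theorem}
\label{thm:main}
Let $G$ be a weighted DAG, and let $\cP$ be a set of $p$ pairs of distinct vertices at finite distance, of $R$ distinct types. There is a subgraph $H$ of $G$ with $d_H(s,x) \le (1+\eps) \cdot d_G(s,x)$ for all $(s,x) \in \cP$, and
$$\mu(H) = O\left(\eps^{-1} \cdot R \cdot p \cdot \log^3(2p/\eps)\right).$$
It can be computed in expected time polynomial in the size of the input and in $1/\eps$.
\end{theorem}

If the pairs have $\sigma$ distinct sources and their distances are within a factor $\Phi$ of one another, then $R \le \sigma(\log \Phi + 2)$.

\section{From Subgraphs to Minors}
\label{sec:minor}

\subsection{Acyclic Graphs}

Let $\cP$ consist of all ordered pairs of distinct terminals at finite distance. Then $p \le k^2$ and $R \le k(\log \Phi + 2)$. We apply Theorem \ref{thm:main} and then Lemma \ref{lm:suppress}. Distances in a subgraph are never smaller than in $G$, so the result is a DAM.

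\begin{corollary}
\label{cor:dam}
Every weighted DAG with $k \ge 2$ terminals, whose finite terminal distances have aspect ratio $\Phi$, has a $(1+\eps)$-DAM of size $O(\eps^{-1} k^3 \log^3(k/\eps) \log(2\Phi))$.
\end{corollary}

\subsection{Graphs with Directed Cycles}

Acyclicity was used only in Lemma \ref{lm:charge}, to show that a connector $C$ enters an interval $I'$ once. Suppose instead that every directed cycle of $G$ has length at least $\gamma$. Let $v_1,\ldots,v_t$, in their order on $C$, be the vertices of $I'$ that $C$ enters by an arc outside $I'$.

The vertex $v_{i+1}$ precedes $v_i$ on $I'$, since otherwise the two canonical paths would coincide between them. So the part of $C$ from $v_i$ to $v_{i+1}$ and the part of $I'$ from $v_{i+1}$ to $v_i$ form a closed walk, whose length is at least $\gamma$. These $t-1$ walks use arc-disjoint parts of $C$ and arc-disjoint parts of $I'$, and both paths have length at most $2r$. Hence $t \le 1 + 4r/\gamma$, and Lemma \ref{lm:charge} holds with this additional factor.

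\begin{corollary}
\label{cor:girth}
Let $G$ be a digraph in which every directed cycle has length at least $\gamma$, and every finite terminal distance is at most $\Delta$. Then Corollary \ref{cor:dam} holds for $G$, with the size multiplied by $O(1 + \Delta/\gamma)$.
\end{corollary}

Some such restriction is inevitable for a construction that goes through Lemma \ref{lm:suppress}. Take a path on $n$ vertices with arcs in both directions, and let its two ends be the terminals. Every subgraph that preserves reachability has $\mu = n-2$. This graph does have a small minor, but only because of contractions inside cycles. We leave open whether such contractions give size $\tO(k^3)$ in all digraphs with polynomial weights.

\section{Lower Bounds}
\label{sec:lb}

Both lower bounds use a directed grid with vertices $(u,j)$, where $u$ is a row and $j$ is a column. Its {\em horizontal} arcs go from $(u,j)$ to $(u,j+1)$, and its {\em vertical} arcs go from $(u,j)$ to $(u+1,j)$. Let $m = \lfloor k/4 \rfloor$. The terminals form four sets $A,B,C,D$ of size $m$, and any remaining terminals are isolated. The sets $A$ and $C$ consist of sources, attached to the first column and the first row, respectively. The sets $B$ and $D$ consist of sinks, attached to the last column and the last row. The resulting graphs are acyclic.

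\subsection{Arbitrary Minors}

Let $m$ be sufficiently large, and set $L = \lceil 5 \log m \rceil$ and $w = 8L^2$. The rows of the grid are labeled by the sequence given in the next lemma.

\begin{lemma}
\label{lm:random}
There is a set $F \subseteq A \times B$ of $N \ge m^2/(800L)$ pairs, and an ordering $(a(1),b(1)),\ldots,(a(N),b(N))$ of $F$, with the following properties.
\begin{enumerate}
\item There are no $A' \subseteq A$ and $B' \subseteq B$, both of size $L$, with $A' \times B' \subseteq F$.
\item For every $a \in A$, any $w$ consecutive indices include fewer than $L$ indices $v$ with $(a,b(v)) \in F$. For every $b \in B$, any $w$ consecutive indices include fewer than $L$ indices $u$ with $(a(u),b) \in F$.
\end{enumerate}
\end{lemma}

\inline The graph:
The grid has $N$ rows and $m$ columns. For each row $u$ we add the arcs $a(u) \to (u,1)$ and $(u,m) \to b(u)$. Write $C = \{c_1,\ldots,c_m\}$ and $D = \{d_1,\ldots,d_m\}$. For each column $j$ we add the arcs $c_j \to (1,j)$ and $(N,j) \to d_j$. The vertical arcs of the grid have weight $W = 2\alpha(m+1) + 1$, and all other arcs have weight 1.

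For $a \in A$ and $b \in B$ we have $d(a,b) = m+1$ if $(a,b) \in F$, and $d(a,b) \ge W$ otherwise. The terminal $c_j$ reaches $d_{j'}$ if and only if $j \le j'$. The aspect ratio is $O(NW) = O(\alpha k^3)$.

\inline Routes and their lifts:
Let $M$ be any $\alpha$-DAM of this graph, and fix canonical paths in $M$. The canonical path of a pair in $F$ is a {\em row route}. The canonical path from $c_j$ to $d_j$ is a {\em column route}.

Reachability between terminals is the same in $M$ and in $G$. No terminal reaches a source other than itself, and a sink reaches no other terminal. So no route has a terminal as an inner vertex. Also, the $m$ column routes are pairwise disjoint: if those of $j < j'$ had a common vertex, then $c_{j'}$ would reach $d_j$.

Fix a spanning tree in every branch set. The {\em lift} of a route is the undirected path in $G$ between its two terminals that follows the associated arcs, and joins them inside the branch sets by tree paths. It is a simple path, it visits only the branch sets of the vertices of the route, and it has no terminal as an inner vertex.

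Therefore the lift of the row route of $(a,b)$ has the form $a,(u,1),\ldots,(v,m),b$, with $a(u) = a$ and $b(v) = b$, and its inner part lies in the grid. We call $(u,v)$ the {\em cell} of the route. Distinct row routes have distinct cells. Likewise, the lift of the $j$th column route crosses the grid from $(1,j)$ to $(N,j)$. Planarity of the grid gives two facts:
\begin{enumerate}
\item[(P1)] The lifts of a row route and of a column route share a grid vertex.
\item[(P2)] The lifts of row routes with cells $(u,v)$ and $(u',v')$, where $u < u'$ and $v > v'$, share a grid vertex.
\end{enumerate}

Say that two row routes {\em meet} if they share a non-terminal vertex of $M$, or if their lifts share a grid vertex. In both cases the routes share a vertex of $M$. Call a family of row routes {\em scattered} if its cells have pairwise distinct first coordinates and pairwise distinct second coordinates.

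\begin{lemma}
\label{lm:clique}
A scattered family of pairwise meeting row routes has fewer than $L$ members.
\end{lemma}

\inline Proof:
We first claim that two distinct meeting routes with the same source $a$ have cells with the same first coordinate. Suppose that they share a non-terminal vertex. Being canonical, they coincide up to this vertex, and so their lifts begin with the same edge. Otherwise their lifts share a grid vertex $y$ in the branch set of a common terminal. Their sinks differ, so this terminal is $a$. Then both lifts begin with the tree path from $a$ to $y$, and the claim follows. Symmetrically, meeting routes with the same sink have cells with the same second coordinate.

Hence the routes of the family have distinct sources and distinct sinks. Let $(a,b)$ and $(a',b')$ be the pairs of two of them. The two routes share a vertex, and each has length at most $\alpha(m+1)$ in $M$. So
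$$d_G(a,b') \le d_M(a,b') \le 2\alpha(m+1) < W,$$
and thus $(a,b') \in F$. Consequently every source of the family forms a pair of $F$ with every sink of the family. The first property in Lemma \ref{lm:random} completes the proof.
\QED

The next lemma shows that the minor cannot serve most pairs by a few large trees.

\begin{lemma}
\label{lm:scattered}
There is a scattered family of at least $N/(4L^2)$ row routes.
\end{lemma}

\inline Proof:
Order the $N$ cells coordinatewise. An antichain is scattered, and by (P2) its routes meet pairwise. So by Lemma \ref{lm:clique} it has fewer than $L$ cells. By Dilworth's theorem there is a chain $K$ of at least $N/L$ cells.

Group the cells of $K$ by their first coordinate. Consider a group $(u,v_1),\ldots,(u,v_t)$, with $v_1 < \cdots < v_t$ and $t \ge L$. All the pairs $(a(u),b(v_i))$ belong to $F$. By the second property in Lemma \ref{lm:random}, $v_{i+L-1} - v_i \ge w$ for every $i \le t-L+1$. Hence
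$$v_t - v_1 \ge w \left\lfloor \frac{t-1}{L-1} \right\rfloor \ge w \left\lfloor \frac{t}{L} \right\rfloor \ge \frac{wt}{2L}.$$
Since $K$ is a chain, the ranges $[v_1,v_t]$ of different groups have disjoint interiors, and their lengths sum to at most $N$. So the groups of size at least $L$ contain at most $2LN/w = N/(4L)$ cells in total. The same bound holds when the cells are grouped by their second coordinate.

Discard the cells in the large groups of both kinds. At least $N/(2L)$ cells remain, and among them every value of either coordinate occurs fewer than $L$ times. Now repeatedly select a cell, and remove all cells that agree with it in some coordinate. Each step removes fewer than $2L$ cells, so at least $N/(4L^2)$ cells are selected.
\QED

Take the family given by Lemma \ref{lm:scattered}. By (P1), each of its routes shares a vertex of $M$ with each of the $m$ column routes. This vertex is a non-terminal, because the two routes contain different terminals. On the other hand, a non-terminal lies on at most one column route and, by Lemma \ref{lm:clique}, on fewer than $L$ routes of the family. So the number of non-terminals of $M$ is at least
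$$\frac{m}{L} \cdot \frac{N}{4L^2} \ge \frac{m^3}{3200 L^4}.$$

\begin{theorem}
\label{thm:lb}
For every $\alpha \ge 1$ and every sufficiently large $k$ there is a DAG with $k$ terminals and aspect ratio $O(\alpha k^3)$, in which every $\alpha$-DAM has $\Omega(k^3/\log^4 k)$ non-terminals. The hidden constants do not depend on $\alpha$.
\end{theorem}

\subsection{The Dependence on the Aspect Ratio}

Next we show that the factor $\log \Phi$ cannot be avoided by subgraphs. Let $k \ge 4$, $t \in [m]$ and $W = 4\alpha m^2$. The grid now has $m^2$ rows, one for each pair $(a,b) \in A \times B$, attached to $a$ and to $b$ by arcs of weight 1. Horizontal arcs have weight 1, and vertical arcs have weight $W$.

The columns form $\lfloor m/t \rfloor$ consecutive blocks. Each block has its own sources $c_1,\ldots,c_t \in C$ and its own sinks $d_1,\ldots,d_t \in D$. It has $t^2$ columns, indexed by $(i,j) \in [t]^2$, and sorted by increasing $i$, with ties broken by decreasing $j$. An arc leads from $c_i$ to the first vertex of the column $(i,j)$, and another leads from its last vertex to $d_j$. Both have weight $W^{i+j}$. There are at most $m^2$ columns, and the aspect ratio is at most $W^{2t+1}$.

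Let $H$ be a subgraph that preserves all terminal distances up to a factor $\alpha$. The row of $(a,b)$ gives a path of length at most $m^2+1$. Every other path from $a$ to $b$ uses a vertical arc, whose weight exceeds $\alpha(m^2+1)$. So $H$ contains all the rows.

Now consider $c_i$ and $d_j$ in the same block. The column $(i,j)$ gives a path of length at most $2W^{i+j} + m^2 W \le 3W^{i+j}$. Every other path from $c_i$ to $d_j$ enters the grid in some column $(i,j')$, and leaves it in a strictly later column $(i',j)$. By the order of the columns, either $i' > i$ or $j' > j$. So this path has length at least $W^{i+j+1} > 3\alpha W^{i+j}$. Hence $H$ contains all the columns as well.

Thus all $m^2 t^2 \lfloor m/t \rfloor \ge m^3 t/2$ grid vertices have in-degree 2 and out-degree 2 in $H$. Choosing the largest $t \le m$ with $W^{2t+1} \le \Phi$ gives the following theorem.

\begin{theorem}
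\label{thm:aspect}
Let $k \ge 4$, $\alpha \ge 1$ and $\Phi \ge (\alpha k^2)^3$. There is a DAG with $k$ terminals and aspect ratio at most $\Phi$, in which every subgraph $H$ that preserves the terminal distances up to a factor $\alpha$ has
$$\mu(H) = \Omega\left(k^3 \cdot \min\left\{k, \frac{\log \Phi}{\log (\alpha k)}\right\}\right).$$
\end{theorem}

For constant $\alpha > 1$ this matches, up to a factor polylogarithmic in $k$, the smaller of the bound in Theorem \ref{thm:main} and the exact bound $O(k^4)$.

\appendix

\section{Missing Proofs}
\label{sec:missing}

\inline Proof of Lemma \ref{lm:suppress}:
Starting from $H$, apply the following operations as long as possible.
\begin{itemize}
\item Delete a loop, or a heaviest one of two parallel arcs.
\item Delete a non-terminal of in-degree 0 or out-degree 0.
\item If a non-terminal has in-degree 1 and out-degree 1, contract one of its two arcs, and give the other the sum of their weights.
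\end{itemize}
These are minor operations. They do not change the terminal distances, and they do not increase $\mu$. Suppose that the final graph has $\nu$ non-terminals and $e$ arcs. Every non-terminal has total degree at least 3, so $3\nu \le 2e$. Also $e \le \nu + k + \mu(H)$. Hence $\nu \le 2(k + \mu(H))$ and $e \le 3(k + \mu(H))$.
\QED

\inline Proof of Lemma \ref{lm:random}:
Put every pair of $A \times B$ into $F$ independently with probability $\delta = 1/(400L)$, and view $F$ as a bipartite graph. The probability that the first property fails is at most
$$m^{2L}\delta^{L^2} \le (m^2 \cdot 2^{-L})^L = o(1).$$
Since $\delta m = \omega(\log m)$, Chernoff's bound shows that with probability $1-o(1)$ all degrees lie between $\delta m/2$ and $2\delta m$. Fix a set $F$ that has these degrees and the first property. Then $N = |F| \ge \delta m^2/2 = m^2/(800L)$.

Order $F$ uniformly at random. For $a \in A$, call a pair $(a',b') \in F$ {\em bad} if $(a,b') \in F$. There are at most $(2\delta m)^2 \le 8\delta N$ bad pairs. So any $L$ fixed positions all hold bad pairs with probability at most $(8\delta)^L$. The probability that $w$ fixed consecutive positions hold at least $L$ bad pairs is therefore at most
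$$\binom{w}{L} (8\delta)^L \le \left(\frac{8 \mathrm{e} w \delta}{L}\right)^L = \left(\frac{64 \mathrm{e}}{400}\right)^L < 2^{-L} \le m^{-5}.$$
The same bound holds for every $b \in B$. There are $2m$ terminals in $A \cup B$, and at most $m^2$ sets of $w$ consecutive positions. By the union bound, some ordering has the second property.
\QED

\end{document}
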